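\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem*{cnv}{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
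\newcommand{\M}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^\intercal}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\abs}[1]{{\left\vert#1\right\vert}}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\title[Torus actions on graph hypersurfaces]{Torus actions on graph hypersurfaces:\\ classification and higher congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C31; Secondary 14J50, 14L30, 14M12, 14N20, 81Q30}
\keywords{Kirchhoff polynomial, configuration, fat nexus, torus action, dually chordal graph, Grothendieck ring, Euler characteristic}

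\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the connected automorphism group of the graph hypersurface of a simple $2$-connected graph.
Except for the triangle, it contains a non-trivial torus exactly if the graph has a fat nexus in the sense of Denham, Pol, Schulze and Walther, and its maximal tori are given by hypertrees.
This raises their congruence for the Grothendieck class of the complement to a higher power of the torus class, which is exact for dually chordal graphs.
We also prove their congruence under a hypothesis on cliques that needs no torus action on the hypersurface.
Just beyond this hypothesis, the Euler characteristic takes every integer value on graphs of arbitrarily high connectivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=(\V,\E)$ be a graph and $\KK$ a field.
The \emph{Kirchhoff polynomial} $\psi_G$ has a variable $x_e$ for each edge $e$ and a monomial $\prod_{e\in F}x_e$ for each maximal forest $F$.
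It cuts out the \emph{graph hypersurface} $X_G\subseteq\PP\KK^\E$, whose complement we denote by $Y_G$.
These varieties enter physics through the parametric form of Feynman integrals (see \cite{BEK06}).
Their classes in the Grothendieck ring $\K_0(\Var_\KK)$ are in general far from being polynomials in $\LL:=[\AA^1]$ (see \cite{BB03}), and torus actions are among the few tools that give access to them.

M\"uller-Stach and Westrich obtained such actions by scaling the rows and columns of a symmetric matrix whose determinant is the graph polynomial (see \cite{MSW15}).
This bounds the dimension of a maximal torus from below, but does not exclude larger tori in other coordinates.
Denham, Pol, Schulze and Walther identified a combinatorial source of actions, a special vertex that they call a \emph{fat nexus}.
Their main theorem says that a fat nexus forces
\begin{equation}\label{eq:dpsw}
[Y_G]\equiv0\mod\TT,
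\end{equation}
where $\TT:=[\GG_m]=\LL-1$ (see \cite[Thm.~2.6]{DPSW21}).
For $\KK=\CC$ the Euler characteristic $\chi(Y_G)$ then vanishes, in line with a conjecture of Aluffi that $\abs{\chi(Y_G)}\le1$, which they disprove in general.
They ask for a combinatorial characterization of the graphs with a torus action, and they leave open how to lift fat nexi from graphs to configurations.

Loops, multiple edges and disconnections are easily disposed of (see Remark~\ref{rmk:reduce}), so we work under the following

\begin{cnv}
The graph $G$ is simple and connected, and $\abs\V\ge2$.
\end{cnv}

We strengthen the theorem of \cite{DPSW21} in three directions.

\begin{asparaitem}
\item For $2$-connected graphs other than the triangle, a fat nexus is also \emph{necessary} for a torus action on $X_G$.
We compute the identity component of the automorphism group and all its maximal tori (see Theorem~\ref{thm:class}).
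\item The congruence \eqref{eq:dpsw} holds modulo a power of $\TT$ that grows linearly with the dimension of these tori.
For dually chordal graphs we find the exact power and the leading coefficient (see Theorem~\ref{thm:power}).
\item The congruence \eqref{eq:dpsw} holds whenever $\abs\V\ge4$ and some clique $S$ with $\abs S\ge2$ is split by fewer than $\abs S$ vertices (see Theorem~\ref{thm:clique}).
This covers graphs without any torus action on $X_G$, and the bound is sharp (see Theorem~\ref{thm:sharp}).
\end{asparaitem}

The first item answers the question of \cite{DPSW21} for all actions on $X_G$, and hence for the actions on $Y_G$ that extend to $\PP\KK^\E$.
These are the actions studied in \cite{MSW15,DPSW21}.
Actions on the affine variety $Y_G$ that do not extend are not classified here.

\smallskip

Our starting point is that a linear automorphism of an irreducible configuration hypersurface in reduced form is a conjugation of the configuration form (see Theorem~\ref{thm:rigid}).
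For complete graphs this is Frobenius' theorem on the symmetric determinant (see \cite{Fro97}).
The proof uses the Gauss map, whose relation to the kernel of the form is studied in \cite{BEK06,BDSW26}.
As a consequence we obtain the desired lift to configurations (see Corollary~\ref{cor:config} and Remark~\ref{rmk:matroid}).

The conjugating matrices have been considered before.
For vacuum Feynman diagrams they form the group introduced by Kol (see \cite{Kol15}).
If $G$ is a cone, then its reduced Laplacians are the symmetric matrices with a prescribed zero pattern (see \cite[Thm.~3.3]{Sta98}), whose stabilizer was found by Draisma, Kuhnt and Zwiernik (see \cite{DKZ13}).
Our count of minimal orbits by matchings is modeled on the count of matrices modulo powers of $q-1$ by rook placements (see \cite[Prop.~5.1]{LLMPSZ11}).

\smallskip

The results are stated in \S\ref{sec:summary}.
In \S\ref{sec:config} we prove the rigidity theorem for configurations.
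In \S\ref{sec:algebra} and \S\ref{sec:tori} we compute the group and its maximal tori in the graphic case.
In \S\ref{sec:orbits} we derive the higher congruences from the dimensions of orbits.
In \S\ref{sec:clique} and \S\ref{sec:cycle} we use torus actions on locally closed pieces of $Y_G$ to prove the clique criterion and its sharpness.

\section{Summary of results}\label{sec:summary}

The classification is phrased in terms of two graph-theoretic notions.

\begin{dfn}[Fat nexi]\label{dfn:fat}
For $v\in\V$, let $N[v]$ consist of $v$ and its neighbors.
Let $G_v$ be the graph obtained from $G-v$ by deleting all edges with both ends in $N[v]$, and let $c_v$ be its number of connected components.
Following \cite[Def.~2.3]{DPSW21}, $v$ is a \emph{fat nexus} if $\V\setminus\set v$ can be partitioned into two non-empty sets with no edge of $G_v$ between them, and of different sizes in case $N[v]=\V$.
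For $\abs\V\ge4$ this simply means that $c_v\ge2$.
\end{dfn}

\begin{dfn}[Compatible hypertrees]\label{dfn:hyper}
A \emph{hypertree} is a set $\B$ of subsets of $\V$ of size at least $2$, called \emph{blocks}, whose incidence graph on $\V\sqcup\B$ is a tree.
For $i,j\in\V$, let $[i,j]\subseteq\V$ be the set of vertices on the path from $i$ to $j$ in this tree.
We call $\B$ \emph{compatible} if $[i,j]$ is a clique of $G$ for each edge $ij\in\E$.
The hypertree $\set\V$ is compatible, and we set
\[
t(G):=\max\set{\abs\B\mid\B\text{ is a compatible hypertree}}.
\]
To \emph{split} a block $B$ is to replace it by two blocks with union $B$ and exactly one common vertex.
A compatible hypertree is \emph{unsplittable} if no splitting of a block is compatible.
\end{dfn}

Recall that $G$ is \emph{dually chordal} if it has a spanning tree in which each maximal clique induces a subtree (see \cite{BDCV98}).
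Such trees are known as compatible trees (see \cite{DG12}), which explains our terminology.
Every cone is dually chordal.
Writing $\Aut^\circ(X)$ for the identity component of the automorphism group of a projective variety $X$, our main result is the following

\begin{thm}\label{thm:class}
Let $\KK$ be algebraically closed and $G$ be $2$-connected with $\abs\V\ge4$.
\begin{enumerate}[(a)]
\item The hypersurface $X_G$ admits a non-trivial torus action if and only if $G$ has a fat nexus.
\item The group $\Aut^\circ(X_G)$ has dimension $\sum_{v\in\V}(c_v-1)$.
In particular, it is trivial if there is no fat nexus.
\item Its maximal tori have dimension $t(G)-1$.
Every unsplittable compatible hypertree has $t(G)$ blocks and defines a maximal torus.
\item We have $t(G)-1\le\abs\V-2$, with equality if and only if $G$ is dually chordal.
\end{enumerate}
\end{thm}

The group itself is described in Proposition~\ref{prp:group} by the units of an explicit algebra.
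The tori in (c) are split and defined over the prime field, so (a) holds over any field.

\begin{rmk}[Other graphs]\label{rmk:reduce}
Deleting a loop or one of two parallel edges removes a factor $\LL\equiv1\mod\TT$ from $[Y_G]$ (see \cite[Prop.~5.3]{DPSW21}), and gluing two components at a vertex leaves $\psi_G$ unchanged.
So the congruences below extend to arbitrary graphs.

If there is a non-loop edge and also a loop or a multiple edge, then $\psi_G$ is independent of a coordinate in a suitable basis, which can be scaled.
If $G$ has a cut-vertex, then one can scale the variables on one side of it.
The triangle defines a smooth conic.
Thus Theorem~\ref{thm:class} settles all cases in which the existence of a linear torus action is not obvious.
\end{rmk}

From now on $\KK$ is arbitrary unless stated otherwise.

\begin{thm}\label{thm:power}
Let $\B$ be a compatible hypertree with $t$ blocks.
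Let $H$ be the simple graph on $\B$ in which two blocks are adjacent if both lie on the path between the ends of some edge of $G$.
Let $\nu$ be the largest size of a matching in $H$.
\begin{enumerate}[(a)]
\item We have $[Y_G]\equiv0\mod\TT^{t-\nu-1}$.
In particular,
\[
[Y_G]\equiv0\mod\TT^{\lceil t(G)/2\rceil-1}.
\]
\item If all blocks have size $2$ and $H$ has $\mu$ matchings of size $\nu$, then
\[
[Y_G]\equiv\mu\cdot\TT^{t-\nu-1}\mod\TT^{t-\nu}.
\]
\end{enumerate}
\end{thm}

For $t(G)\ge3$, part~(a) contains \eqref{eq:dpsw}, and the same method covers $t(G)=2$ (see Remark~\ref{rmk:two}).
Part~(b) applies to every dually chordal graph (see Lemma~\ref{lem:dually}).
For $\KK=\CC$, the Hodge--Deligne polynomial then shows that no higher power of $\TT$ divides $[Y_G]$.

\begin{exa}[Cones]
If $G$ is a cone with apex $v$, then the edges at $v$ form a compatible hypertree with $H=G-v$.
Complete graphs therefore attain the exponent $\lceil t(G)/2\rceil-1$.
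For the wheel with $n$ spokes, the leading term of $[Y_G]$ is $2\cdot\TT^{n/2-1}$ if $n$ is even, and $n\cdot\TT^{(n-1)/2}$ if $n$ is odd.
\end{exa}

Next we give a new sufficient condition for \eqref{eq:dpsw}.

\begin{dfn}[Splitters]
A \emph{splitter} of a clique $S\subseteq\V$ is a vertex outside $S$ that is adjacent to some but not all vertices of $S$.
\end{dfn}

\begin{thm}\label{thm:clique}
Suppose that $\abs\V\ge4$ and that $G$ has a clique $S$ with $\abs S\ge2$ and fewer than $\abs S$ splitters.
Then $[Y_G]\equiv0\mod\TT$.
\end{thm}

\begin{exa}[Vanishing without torus action]\label{exa:rigid}
Let $D$ be a set of size $k\ge4$ and $S$ its set of $2$-element subsets.
Make both $D$ and $S$ cliques, and join $d\in D$ to $s\in S$ if $d\in s$.
The resulting graph $G$ is $k$-connected, since a matching of size $k$ joins the two cliques.
The clique $S$ has $k<\binom k2$ splitters, so $[Y_G]\equiv0\mod\TT$.

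For each vertex $v$, the set $\V\setminus N[v]$ is a non-empty clique in which every vertex other than $v$ has a neighbor.
Hence $c_v=1$, there is no fat nexus, and $\Aut^\circ(X_G)$ is trivial.
\end{exa}

With one more splitter there is no restriction on $[Y_G]\bmod\TT$ among the integers.

\begin{thm}\label{thm:sharp}
For all $n\in\ZZ$ and $k\ge1$ there is a simple $k$-connected graph $G$, containing a clique $S$ with $\abs S\ge3$ and exactly $\abs S$ splitters, such that $[Y_G]\equiv n\mod\TT$.
\end{thm}

This also strengthens \cite[Thm.~2.11]{DPSW21}, where the values $n$ with $\abs n\ge2$ are realized by graphs with edges in series.

\section{Configurations and automorphisms}\label{sec:config}

In this section $\E$ is any finite set.
Algebraic groups are taken to be reduced.

\begin{dfn}[Configurations]
A \emph{configuration} is a subspace $W\subseteq V:=\KK^\E$, say of dimension $r\ge1$.
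The coordinates of $V$ restrict to vectors $\ell_e\in U:=W^\vee$, whose linear dependencies define the matroid $\M_W$.
Let $\sS(U)\subseteq U\otimes U$ be the space of symmetric tensors.
We view them as bilinear forms on $W$ or as maps $W\to U$, and use matrix notation.
The \emph{configuration form} is
\[
Q_W\colon V\to\sS(U),\quad x\mapsto\sum_{e\in\E}x_e\cdot\ell_e\ell_e\tp.
\]
Its determinant $\psi_W$ defines a hypersurface $X_W\subseteq\PP V$ with complement $Y_W$.
We set
\[
L_W:=Q_W(V),\qquad\Gamma_W:=\set{h\in\GL(U)\mid hL_Wh\tp=L_W}.
\]
\end{dfn}

\begin{rmk}[Reduced form]\label{rmk:hadamard}
Let $w\star w':=(w_ew'_e)_{e\in\E}$ be the Hadamard product.
The transpose of $Q_W$ is the map $\Sym^2W\to V$, $ww'\mapsto w\star w'$.
So $Q_W$ is injective if and only if these products span $V$, which we write as $W\star W=V$.
In this case we say that $W$ is in \emph{reduced form} and identify $V$ with $L_W$.
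Then $\Gamma_W$ acts on $\PP V$ by $A\mapsto hAh\tp$ and preserves $X_W$.
In general, $Y_W$ is an affine bundle over the non-degenerate locus of $\PP L_W$.
\end{rmk}

We use that $\psi_W$ is irreducible and involves every variable if $\M_W$ is connected (see \cite[Prop.~3.8]{DSW21}).

\begin{thm}\label{thm:rigid}
Let $\KK$ be algebraically closed, and let $W$ be in reduced form with $\M_W$ connected and $r\ge2$.
Then $\Gamma_W/\GG_m$ maps bijectively to the stabilizer of $X_W$ in $\PGL(V)$.
This induces a bijective homomorphism
\[
\Gamma_W^\circ/\GG_m\to\Aut^\circ(X_W).
\]
\end{thm}

\begin{proof}
Write $X=X_W$ and $\psi=\psi_W$.
Connectivity of $\M_W$ implies $r<\abs\E$, and also:
\begin{equation}\label{eq:scalar}
\text{if $C\in\End(U)$ and $C\ell_e\in\KK\ell_e$ for all $e\in\E$, then $C$ is a scalar.}
\end{equation}
Indeed, distinct eigenspaces of $C$ would disconnect $\M_W$.
Injectivity follows from \eqref{eq:scalar}.
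To prove surjectivity, let $g\in\GL(V)$ preserve $X$.

\smallskip
\emph{The Gauss map.}
Each partial derivative $\partial_e\psi(A)=\ell_e\tp\adj(A)\ell_e$ is non-zero and not divisible by $\psi$.
On the dense open subset of $X$ where none of them vanishes, $A$ has a one-dimensional kernel $\kappa(A)=\KK w$.
There $\adj(A)$ is a non-zero multiple of $ww\tp$, and all $w_e\ne0$.
So the Gauss map of $X$ equals $\sigma\circ\kappa$, where
\[
\sigma\colon\PP W\to\PP V^\vee,\quad w\mapsto(w_e^2)_{e\in\E}
\]
is a finite morphism.
If all $w_e\ne0$, then $x\mapsto Q_W(x)w=\sum_ex_ew_e\ell_e$ maps $V$ onto $U$.
The fibers of $\kappa$ thus have dimension at most $\abs\E-r-1$.
As $\dim X=\abs\E-2$, the map $\kappa$ is dominant.
Hence $\sigma(\PP W)$ is the dual variety of $X$, and it is preserved by the inverse transpose $g^\vee$ of $g$.

\smallskip
\emph{Lifting $g^\vee$.}
We claim that $\sigma$ is generically injective and that $g^\vee\circ\sigma=\sigma\circ p$ for some $p\in\GL(W)$.
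Suppose first that the characteristic is not $2$.
For a non-constant sign vector $s\in\set{\pm1}^\E$ we have $s\star W\ne W$ by \eqref{eq:scalar}, and so $s\star w\notin W$ for general $w\in W$.
Thus $\sigma$ is generically injective.
It is unramified where all $w_e\ne0$.
So it is the normalization of its image, and $g^\vee$ lifts to an automorphism of $\PP W$.
In characteristic $2$, a basis $w^1,\dots,w^r$ of $W$ gives $\sigma(\sum a_iw^i)=\sum a_i^2\,w^i\star w^i$.
Then $\sigma$ is a bijection onto a linear subspace with basis $(w^i\star w^i)_i$.
We obtain $p$ by taking square roots of the matrix entries of $g^\vee$ in this basis.

\smallskip
\emph{Recovering $g$.}
By the claim, $\kappa(gA)=p\kappa(A)$ for general $A\in X$.
So $g'(A):=p\tp g(A)p$ has the same kernel as $A$, and $g'(A)\adj(A)$ vanishes on $X$.
Its entries are forms of degree $r$ in $A$.
Therefore $g'(A)\adj(A)=\psi(A)C$ for a constant $C\in\End(U)$, which means that $g'(A)=CA$ for all $A\in L_W$.
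In particular $C\ell_e\ell_e\tp$ is symmetric, so $C\ell_e\in\KK\ell_e$.
By \eqref{eq:scalar}, $C$ is a scalar.
Thus $g$ is, up to a scalar, the conjugation by $(p\tp)^{-1}\in\Gamma_W$.

\smallskip
It remains to see that $\Aut^\circ(X)$ acts linearly.
Since $2\le r<\abs\E$, the ideal sequence of $X$ gives
\[
H^1(X,\OO_X)=H^2(\PP V,\OO(-r))=0,\qquad H^0(X,\OO_X(1))=V^\vee.
\]
The Picard scheme of $X$ is therefore discrete, and the connected group $\Aut^\circ(X)$ fixes the class of $\OO_X(1)$.
So it acts on $\PP V$ extending its action on $X$.
\end{proof}

A bijective homomorphism of algebraic groups matches the tori on both sides.
The following criterion turns the decomposition of \cite[Lem.~6.1]{DPSW21} into a necessary and sufficient condition for configurations.

\begin{cor}\label{cor:config}
For $W$ as in Theorem~\ref{thm:rigid}, $X_W$ admits a non-trivial torus action if and only if there is a grading $W=\bigoplus_{i\in\ZZ}W_i$ with at least two non-zero pieces such that
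\[
W\star W=\bigoplus_{k\in\ZZ}\Big(\sum_{i+j=k}W_i\star W_j\Big).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:rigid}, there is such an action if and only if $\Gamma_W$ contains a non-scalar one-parameter subgroup.
This is a grading of $W$ with at least two non-zero pieces for which $L_W$ is graded.
By Remark~\ref{rmk:hadamard}, $L_W$ is graded if and only if the kernel of $\Sym^2W\to V$ is graded, which is the displayed condition.
\end{proof}

\section{Automorphisms from fat nexi}\label{sec:algebra}

We now compute $\Gamma_W^\circ$ for the configuration of a graph.
In this section and the next, $\KK$ is algebraically closed.

\begin{ntn}[Graph configurations]
Let $W=\KK^\V/\KK\one$ be the space of functions on $\V$ modulo constants, embedded in $\KK^\E$ by taking differences along oriented edges.
Then $U\subseteq\KK^\V$ consists of the vectors with coordinate sum zero.
With unit vectors $\delta_i$, we write $\ell_{ij}:=\delta_i-\delta_j$ for any $i,j\in\V$.
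The matrix $Q_W(x)$ is the weighted Laplacian, and $\psi_W=\psi_G$.
Since $G$ is simple, $W$ is in reduced form.
The space $L_G:=L_W$ consists of all symmetric $\V\times\V$-matrices with row sums zero that vanish at each pair of distinct non-adjacent vertices.
We write $\Gamma_G:=\Gamma_W$.

For $S\subseteq\V$, let $U_S\subseteq U$ be the subspace of vectors supported on $S$.
Then
\begin{equation}\label{eq:clique}
\sS(U_S)\subseteq L_G\quad\text{if $S$ is a clique.}
\end{equation}
\end{ntn}

\begin{dfn}[The algebra of a graph]
We set
\[
\A_G:=\set{h\in\End(U)\mid h\ell_{ij}\in U_{N[i]\cap N[j]}\text{ for all }ij\in\E}.
\]
For $v\in\V$ and a component $C$ of $G_v$, define $\xi_{v,C}\in\End(U)$ by
\[
\xi_{v,C}(u):=\sum_{i\in C}u_i\cdot\ell_{iv}.
\]
\end{dfn}

\begin{lem}\label{lem:span}
The space $\A_G$ is spanned by the $\xi_{v,C}$ and has dimension $1+\sum_{v\in\V}(c_v-1)$.
\end{lem}

\begin{proof}
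Let $ij\in\E$.
If $C$ contains both or neither of $i$ and $j$, then $\xi_{v,C}\ell_{ij}$ is $\ell_{ij}$ or $0$.
If $i\in C$ and $j\notin C$, then it is $\ell_{iv}$, and $i,j\in N[v]$ because $ij$ is not an edge of $G_v$.
Hence $\xi_{v,C}\in\A_G$.

For $h\in\End(U)$ there are unique functions $f_v\colon\V\to\KK$ with $f_v(v)=0$ such that
\begin{equation}\label{eq:fv}
h(u)_v=\sum_{i\in\V}f_v(i)u_i\quad\text{for all }u\in U.
\end{equation}
A family $(f_v)_v$ with $f_v(v)=0$ arises in this way if and only if $\sum_vf_v$ is constant.
Moreover, $h\in\A_G$ if and only if $f_v(i)=f_v(j)$ for each $v$ and each edge $ij$ not contained in $N[v]$.
These are the edges of $G_v$.
So the condition is that $f_v$ lies in the $c_v$-dimensional space $F_v$ of functions that vanish at $v$ and are constant on the components of $G_v$.
Thus $\A_G$ is the kernel of the sum map
\[
\bigoplus_{v\in\V}F_v\to\KK^\V/\KK\one.
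\]
This map is onto, since $F_v$ contains the indicator function of $\V\setminus\set v$.
The dimension formula follows.

Now let $h\in\A_G$, and let $c$ be the value of $\sum_vf_v$.
The operator $\xi_v:=\sum_Cf_v(C)\xi_{v,C}$ satisfies $\xi_v(u)_v=-h(u)_v$ and $\xi_v(u)_k=f_v(k)u_k$ for $k\ne v$.
Hence $h+\sum_v\xi_v=c\cdot\id$.
Finally, $\id=\sum_C\xi_{v,C}$ for any $v$.
\end{proof}

\begin{lem}\label{lem:Kij}
For each edge $ij\in\E$ there is a clique $K_{ij}$ such that $\A_G\cdot\ell_{ij}\subseteq U_{K_{ij}}$.
\end{lem}

\begin{proof}
Let $K_{ij}$ consist of $i$, $j$ and all $v\ne i,j$ such that $i$ and $j$ lie in different components of $G_v$.
By \eqref{eq:fv}, $h(\ell_{ij})_v=f_v(i)-f_v(j)$, and this vanishes for $h\in\A_G$ and $v\notin K_{ij}$.

If $v\in K_{ij}\setminus\set{i,j}$, then $ij$ is not an edge of $G_v$, so $v$ is adjacent to $i$ and $j$.
If two such vertices $v,w$ were non-adjacent, then $iw$ and $wj$ would be edges of $G_v$, contrary to $v\in K_{ij}$.
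So $K_{ij}$ is a clique.
\end{proof}

\begin{prp}\label{prp:group}
The space $\A_G$ is a subalgebra of $\End(U)$, and $\Gamma_G^\circ$ is its group of units $\A_G^\times$.
\end{prp}

\begin{proof}
A tangent vector $h$ to $\Gamma_G$ at the identity satisfies $u\ell_{ij}\tp+\ell_{ij}u\tp\in L_G$ for each edge $ij$, where $u=h\ell_{ij}$.
For $v\ne i,j$, this matrix has entries $u_v$ and $-u_v$ at $(i,v)$ and $(j,v)$.
So $u_v=0$ unless $v$ is adjacent to both $i$ and $j$.
This shows that $h\in\A_G$, and hence $\dim\Gamma_G\le\dim\A_G$.

Conversely, an invertible $h\in\A_G$ satisfies $(h\ell_e)(h\ell_e)\tp\in L_G$ for all $e\in\E$, by Lemma~\ref{lem:Kij} and \eqref{eq:clique}.
So $\A_G\cap\GL(U)$ is a closed irreducible subset of $\Gamma_G$ of full dimension that contains the identity.
It therefore equals $\Gamma_G^\circ$.
Its closure $\A_G$ is then closed under multiplication.
\end{proof}

\section{Hypertrees and maximal tori}\label{sec:tori}

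Let $\B$ be a hypertree.
If the path from $i$ to $j$ reads $i=v_0,B_1,v_1,\dots,B_m,v_m=j$, then
\begin{equation}\label{eq:path}
\ell_{ij}=\sum_{a=1}^m\ell_{v_{a-1}v_a},\qquad\ell_{v_{a-1}v_a}\in U_{B_a}.
\end{equation}
Since $\sum_B(\abs B-1)=\abs\V-1$, it follows that $U=\bigoplus_{B\in\B}U_B$.
Let $\epsilon_B\in\End(U)$ be the projection to $U_B$.
The \emph{torus of $\B$} is
\[
T_\B:=\Big\{\sum_{B\in\B}\tau_B\epsilon_B\ \Big\vert\ \tau_B\in\GG_m\Big\}\subseteq\GL(U).
\]

\begin{lem}\label{lem:compat}
A hypertree $\B$ is compatible if and only if $\epsilon_B\in\A_G$ for all $B\in\B$.
\end{lem}

\begin{proof}
For an edge $ij$, the supports of the vectors $\epsilon_B\ell_{ij}$ have union $[i,j]$ by \eqref{eq:path}.
If $[i,j]$ is a clique, then it lies in $N[i]\cap N[j]$.
Conversely, if all $\epsilon_B\in\A_G$, then $[i,j]$ lies in the clique $K_{ij}$ of Lemma~\ref{lem:Kij}.
\end{proof}

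\begin{prp}\label{prp:torus}
If $\B$ is an unsplittable compatible hypertree, then $\epsilon_B\A_G\epsilon_B=\KK\epsilon_B$ for all $B\in\B$, and $T_\B$ is a maximal torus of $\A_G^\times$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:span}, it suffices to consider $\eta:=\epsilon_B\xi_{v,C}\epsilon_B$, which lies in $\A_G$ by Lemma~\ref{lem:compat} and Proposition~\ref{prp:group}.
Let $w$ be the vertex of $B$ closest to $v$ in the incidence tree.
By \eqref{eq:path}, $\epsilon_B\ell_{iv}=\ell_{iw}$ for $i\in B$.
Hence
\[
\eta(u)=\sum_{i\in B\cap C}u_i\cdot\ell_{iw}\quad\text{for }u\in U_B.
\]
Set $B_1:=(B\cap C)\cup\set w$ and $B_2:=(B\setminus C)\cup\set w$.
Then $\eta$ is the identity on $U_{B_1}$, and zero on $U_{B_2}$ and on $U_{B'}$ for all blocks $B'\ne B$.

If $\abs{B_1},\abs{B_2}\ge2$, then splitting $B$ into $B_1$ and $B_2$ replaces $\epsilon_B$ by $\eta$ and $\epsilon_B-\eta$.
This splitting is compatible by Lemma~\ref{lem:compat}, contrary to the hypothesis.
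So $\eta\in\set{0,\epsilon_B}$, which proves the first claim.

The centralizer of $T_\B$ in $\A_G$ is $\bigoplus_B\epsilon_B\A_G\epsilon_B$.
Thus $T_\B$ is its own centralizer in $\A_G^\times$, and in particular a maximal torus.
\end{proof}

\begin{lem}\label{lem:dually}
We have $t(G)\le\abs\V-1$.
Equality means that some compatible hypertree has only blocks of size $2$, and it holds if and only if $G$ is dually chordal.
\end{lem}

\begin{proof}
The first two claims follow from $\sum_B(\abs B-1)=\abs\V-1$.
If each maximal clique induces a subtree of a spanning tree, then $[i,j]$ lies in a clique for each edge $ij$.

Conversely, let $\B$ be compatible with blocks of size $2$.
As $G$ is connected, each block lies on the path between the ends of some edge, and so it is itself an edge.
Thus $\B$ is a spanning tree of $G$.
Let $K$ be a maximal clique, $i,j\in K$ and $v\in[i,j]$.
For each $k\in K$, the vertex $v$ lies in $[i,k]$ or in $[j,k]$, so $v\in N[k]$.
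By maximality $v\in K$, and hence $K$ induces a subtree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The matroid of $G$ is connected since $G$ is $2$-connected (see \cite[Prop.~4.1.7]{Oxl11}).
Theorem~\ref{thm:rigid} and Proposition~\ref{prp:group} yield a bijective homomorphism
\[
\A_G^\times/\GG_m\to\Aut^\circ(X_G).
\]
Part~(b) follows from Lemma~\ref{lem:span}.
A compatible hypertree with $t(G)$ blocks is unsplittable, and all maximal tori are conjugate.
So Proposition~\ref{prp:torus} gives (c), and Lemma~\ref{lem:dually} gives (d).

If there is no fat nexus, then there is no torus action by (b).
If $v$ is a fat nexus and $C$ is a component of $G_v$, then $\set{C\cup\set v,\V\setminus C}$ is a compatible hypertree.
So $t(G)\ge2$, and (a) follows from (c).
\end{proof}

\section{Orbits and higher congruences}\label{sec:orbits}

We return to an arbitrary field $\KK$.
Part~(b) of the next lemma is a form of the theorem of Bia{\l}ynicki-Birula used in \cite{DPSW21} (see \cite{Bia73}).

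\begin{lem}\label{lem:orbits}
Let a split torus $T$ act on an affine variety, and let $Z$ be a $T$-stable locally closed subvariety.
\begin{enumerate}[(a)]
\item If all orbits in $Z$ have dimension at least $d$, then $[Z]\equiv0\mod\TT^d$.
\item We have $[Z]\equiv[Z^T]\mod\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed the affine variety equivariantly in a representation of $T$ with a basis of weight vectors.
On the stratum $\GG_m^I$ of vectors with support $I$, the torus acts by translations through a subtorus $T_I$, whose dimension is that of the orbits.
As $T_I$ is a direct factor of $\GG_m^I$, we have $Z\cap\GG_m^I\cong T_I\times Z_I$ for some $Z_I$.
Summing over $I$ gives (a), and (b) follows by applying (a) to $Z\setminus Z^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For an edge $ij$, all vectors $\epsilon_B\ell_{ij}$ lie in $U_{[i,j]}$.
By \eqref{eq:clique}, $L_G$ thus contains each block component of $\ell_{ij}\ell_{ij}\tp$ with respect to $U=\bigoplus_BU_B$.
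So
\[
L_G=\bigoplus_{\set{B,B'}}L_{BB'},
\]
where $T_\B$ acts on $L_{BB'}$ with weight $\tau_B\tau_{B'}$.
Here $L_{BB}\ne0$, and for $B\ne B'$ we have $L_{BB'}\ne0$ exactly if $BB'$ is an edge of $H$.
In particular $T_\B$ acts on the affine variety $Y_G$.

For a non-degenerate $A\in L_G$, let $\Sigma(A)$ be the graph on $\B$ with an edge or loop $BB'$ for each non-zero component of $A$.
The stabilizer of $A$ is given by the equations $\tau_B\tau_{B'}=1$ for these edges and loops.
Its dimension is the number $b(A)$ of bipartite components of $\Sigma(A)$, where a loop counts as an odd cycle.
Since $T_\B$ contains the scalars, the orbit of $A$ in $Y_G$ has dimension $t-b(A)-1$.

\begin{asparaenum}[(a)]

\item By non-degeneracy, each bipartite component of $\Sigma(A)$ contains an edge of $H$.
Hence $b(A)\le\nu\le t/2$, and Lemma~\ref{lem:orbits}.(a) applies.

\item Now each $U_B$ is a line.
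So $L_G$ is the space of all symmetric $\B\times\B$-matrices whose off-diagonal entries are supported on $H$.
If $A$ is non-degenerate, then so is its restriction to each component of $\Sigma(A)$.
Expanding the determinant shows that each bipartite component has a perfect matching.

Suppose that $b(A)=\nu$.
Then the bipartite components are single edges and form a maximum matching of $H$.
The remaining $t-2\nu$ vertices are pairwise non-adjacent in $H$, so each of them carries just a loop.
Conversely, each matrix with such a support is non-degenerate with $b(A)=\nu$, and it has $t-\nu$ free non-zero entries.
The locus $b(A)=\nu$ in $Y_G$ is thus a disjoint union of $\mu$ copies of $\GG_m^{t-\nu-1}$.
On its complement all orbits have dimension at least $t-\nu$, and Lemma~\ref{lem:orbits}.(a) gives the claim.\qedhere

\end{asparaenum}
\end{proof}

\begin{rmk}[Two blocks]\label{rmk:two}
Suppose that $t(G)=2$ and $\abs\V\ge4$, and let $\B=\set{B,B'}$ be compatible with $B\cap B'=\set v$.
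Then $L_{BB'}\subseteq\sS(U_{N[v]})$.
We have $N[v]\ne\V$, since a cone has $t(G)=\abs\V-1$.
So $L_{BB'}$ contains no non-degenerate form, $b(A)=0$ on $Y_G$, and \eqref{eq:dpsw} holds in this case as well.
\end{rmk}

\begin{rmk}[Fat nexi for matroids]\label{rmk:matroid}
Let $W$ be any configuration.
Suppose that $\M_W$ has flats $F_1,F_2$ of positive rank with
\[
\rk F_1+\rk F_2=\rk(F_1\cup F_2)=r,
\]
such that each $e\notin F_1\cup F_2$ forms a circuit $\set{e,f_1,f_2}$ with $f_i\in F_i$.
A fat nexus $v$ yields such flats, namely the edges spanned by $v$ and either side of the partition.

The flats span complementary subspaces $U_1,U_2$ of $U$.
For a circuit as above, $L_W$ contains $\ell_{f_1}\ell_{f_2}\tp+\ell_{f_2}\ell_{f_1}\tp$.
So scaling $U_1$ preserves $L_W$, for every realization of the matroid.
A non-degenerate fixed point in $\PP L_W$ pairs $U_1$ perfectly with $U_2$.
If $\rk F_1\ne\rk F_2$, then Lemma~\ref{lem:orbits} and Remark~\ref{rmk:hadamard} give $[Y_W]\equiv0\mod\TT$.
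\end{rmk}

\section{Cliques with few splitters}\label{sec:clique}

Example~\ref{exa:rigid} shows that Theorem~\ref{thm:clique} cannot come from an action on $X_G$.
Instead we scale a single direction in $U$ that varies with the point of $Y_G$.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $D$ be the set of splitters of $S$.
For $A\in L_G$ and $d\in D$, let $m_d\in\KK^S$ be the part of the column $d$ of $A$ in the rows $S$.
It is supported on the neighbors of $d$.

Let $\phi\in\KK^S\subseteq\KK^\V$ and $\lambda\in U_S$ satisfy $\phi\tp\lambda=1$.
Then $h_\tau:=\id+(\tau-1)\lambda\phi\tp$ is a one-parameter subgroup of $\GL(U)$ with $\det h_\tau=\tau$, and
\[
h_\tau Ah_\tau\tp=A+(\tau-1)\big(\lambda(A\phi)\tp+(A\phi)\lambda\tp\big)+(\tau-1)^2(\phi\tp A\phi)\lambda\lambda\tp.
\]
The vector $A\phi$ is supported on $S$, $D$ and the common neighbors of $S$.
Its coordinate at $d\in D$ is $\phi\tp m_d$.
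Hence $h_\tau Ah_\tau\tp\in L_G$, provided that
\begin{equation}\label{eq:admissible}
\text{$\lambda$ is supported on $N[d]$ for each $d\in D$ with $\phi\tp m_d\ne0$.}
\end{equation}
The conjugation replaces $m_d$ by $m_d+(\tau-1)(\phi\tp m_d)\lambda$.

We partition $Y_G$ into finitely many affine locally closed pieces.
On each piece we choose $\lambda\phi\tp$ as a regular function of the point, such that \eqref{eq:admissible} holds and $\lambda\phi\tp$ is unchanged by conjugation with $h_\tau$.
Since $\abs D<\abs S$, the linear system $\phi\tp m_d=0$, $d\in D$, has a non-zero solution $\phi\in\KK^S$.
There are two cases.

\begin{asparaenum}[(a)]

\item Some solution $\phi$ is non-constant on $S$.
Then there is a $\lambda\in U_S$ with $\phi\tp\lambda=1$.
Condition~\eqref{eq:admissible} is void, and the matrix $m=(m_d)_{d\in D}$ is unchanged by the conjugation.
On the closed piece $m=0$, take $\phi$ and $\lambda$ to be independent of the point.
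The other matrices $m$ of this case form a constructible subset of $\PP\KK^{S\times D}$.
Solving the linear equations at generic points and using Noetherian induction, we partition it into affine subvarieties on which $\phi$ and $\lambda$ can be chosen regularly.
Their preimages in $Y_G$ are affine, and we take them as pieces.

\item All solutions are constant on $S$.
Then $\abs D=\abs S-1\ge1$, and the $m_d$ form a basis of $U_S$.
This condition defines one affine piece.
Fix $d_0\in D$ and $s_0\in S$.
Set $\lambda:=m_{d_0}$, and define $\phi$ by $\phi_{s_0}=0$, $\phi\tp m_{d_0}=1$ and $\phi\tp m_d=0$ for $d\ne d_0$.
Then \eqref{eq:admissible} holds.
The conjugation multiplies $m_{d_0}$ by $\tau$ and fixes the other $m_d$.
It preserves the piece and also $\lambda\phi\tp$, which is invariant under scaling each $m_d$.

\end{asparaenum}

Thus $A\mapsto h_\tau Ah_\tau\tp$ is a $\GG_m$-action on each piece.
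At a fixed point we would have $h_\tau Ah_\tau\tp=\tau^kA$ for some $k\in\ZZ$.
Taking determinants gives $2=k(\abs\V-1)$, which is impossible for $\abs\V\ge4$.
By Lemma~\ref{lem:orbits}, the class of each piece is divisible by $\TT$.
\end{proof}

\section{Cliques joined by a cycle}\label{sec:cycle}

Let $G$ consist of two disjoint cliques $S$ and $S'$ of size $p\ge3$, joined by a non-empty set of edges $P\subseteq S\times S'$.
We view $\KK^P$ as a space of $p\times p$-matrices and set
\[
Z_P:=\set{M\in\KK^P\mid M\one=\one,\ \det M\ne0}.
\]

\begin{prp}\label{prp:two}
We have $[Y_G]\equiv(-1)^{p-1}[Z_P]\mod\TT$.
\end{prp}

\begin{proof}
Write the $S\times S'$-block of $A\in L_G$ as $-M$, where $M\in\KK^P$.
For fixed $M$, the matrix $A$ runs through a coset of $\sS(U_S)\oplus\sS(U_{S'})$.
Let $\alpha\in\KK^S$ and $\beta\in\KK^{S'}$ be the row and column sums of $M$, and let $\sigma$ be the sum of all its entries.
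The indicator function $\one_S\in W$ satisfies
\[
\gamma:=A\one_S=\alpha-\beta,\qquad\one_S\tp A\one_S=\sigma.
\]
On $Y_G$ we have $\gamma\ne0$, and so $M\ne0$.
We cut $Y_G$ into affine pieces, and define on each piece subspaces $U_1\subseteq U_S$, $U_2\subseteq U_{S'}$ and a form $\ol A\in\sS(U_1\oplus U_2)$.

\begin{asparaitem}
\item On the piece $\sigma\ne0$, set $U_1:=U_S$, $U_2:=U_{S'}$ and $\ol A:=A-\gamma\gamma\tp/\sigma$.
\item On the locus $\sigma=0$, we have $\gamma\in U_S\oplus U_{S'}$.
Order $\V$ and cut this locus according to the first vertex $v$ with $\gamma_v\ne0$.
Set $U_1:=U_{S\setminus\set v}$ and $U_2:=U_{S'\setminus\set v}$.
Then $U_1\oplus U_2\cong(U_S\oplus U_{S'})/\KK\gamma$ is the dual space of $\gamma^\perp/\KK\one_S$.
Let $\ol A$ be the form induced by $A$ on the latter space.
\end{asparaitem}

In both cases $A$ is non-degenerate if and only if $\ol A$ is.
Adding an element of $\sS(U_1)\oplus\sS(U_2)$ to $A$ fixes $M$ and adds the same element to $\ol A$.
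Let $\ol A_i\in\sS(U_i)$ be the diagonal blocks of $\ol A$.
Then
\[
A\mapsto A+(\tau^2-1)\ol A_1+(\tau^{-2}-1)\ol A_2
\]
conjugates $\ol A$ by the map that is $\tau$ on $U_1$ and $\tau^{-1}$ on $U_2$.
This is a $\GG_m$-action on each piece, with fixed locus $\ol A_1=0=\ol A_2$.

If $\sigma=0$, then $\dim U_1\ne\dim U_2$ and there are no fixed points.
If $\sigma\ne0$, then we normalize to $\sigma=1$.
The off-diagonal block of $\ol A$ is $\alpha\beta\tp-M\in U_S\otimes U_{S'}$.
Since $\KK^S=\KK\alpha\oplus U_S$ and $\KK^{S'}=\KK\beta\oplus U_{S'}$, this block is non-degenerate if and only if $M$ is invertible.
By Lemma~\ref{lem:orbits},
\[
[Y_G]\equiv[\set{M\in\KK^P\mid\sigma=1,\ \det M\ne0}]\mod\TT.
\]

We stratify the right hand side by the support of $\alpha$.
Scaling a row with sum zero is an action without fixed points, so only full support contributes.
Dividing each row by its sum identifies that stratum with
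\[
Z_P\times\big\{\alpha\in\GG_m^p\ \big\vert\ \textstyle\sum_i\alpha_i=1\big\}.
\]
The class $a_p$ of the second factor satisfies $a_1=1$ and $a_p=\TT^{p-1}-a_{p-1}$.
Hence $a_p\equiv(-1)^{p-1}\mod\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $2\le m\le p$, and index both $S$ and $S'$ by $1,\dots,p$.
Let $P$ consist of all pairs $(i,i)$, together with $(1,2),\dots,(m-1,m),(m,1)$.
So $P$ is a disjoint union of a $2m$-cycle and a matching.
The graph $G$ is $p$-connected since $P$ contains a perfect matching.
All $p$ vertices of $S'$ are splitters of $S$.

In terms of the first $m$ diagonal entries $z_i$ of $M$,
\[
Z_P=\Big\{z\in\AA^m\ \Big\vert\ \prod_iz_i\ne\prod_i(z_i-1)\Big\}.
\]
The locus where exactly one of the two products vanishes has class $2(\TT^m-(\TT-1)^m)\equiv-2(-1)^m\mod\TT$.
Where neither vanishes, we use coordinates $\rho_i:=(z_i-1)/z_i\in\GG_m\setminus\set1$.
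The class $b_m$ of the locus $\prod_i\rho_i=1$ satisfies $b_1=0$ and $b_m=(\TT-1)^{m-1}-b_{m-1}$.
So $b_m\equiv(-1)^{m-1}(m-1)\mod\TT$, and
\[
[Z_P]\equiv-2(-1)^m+(\TT-1)^m-b_m\equiv(-1)^m(m-2)\mod\TT.
\]
By Proposition~\ref{prp:two},
\begin{equation}\label{eq:value}
[Y_G]\equiv(-1)^{p+m-1}(m-2)\mod\TT.
\end{equation}
Now take $m=\abs n+2$, and take $p\ge\max\set{3,m,k}$ of the parity that gives the sign of $n$.
\end{proof}

\begin{rmk}[Prism and octahedron]
For $p=m=3$, the graph is the octahedron and \eqref{eq:value} gives $-1$.
For $p=3$ and $P$ a perfect matching, it is the triangular prism, $Z_P$ is a point, and Proposition~\ref{prp:two} gives $1$.
Both values agree with the computations in \cite[App.~B]{DPSW21}.
\end{rmk}

\section*{Conclusion}

For simple $2$-connected graphs other than the triangle, fat nexi account for all continuous symmetries of $X_G$.
Every non-trivial torus action on $X_G$ therefore implies \eqref{eq:dpsw}, while the converse fails at every level of connectivity.

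Three questions remain open.
We do not know whether $Y_G$ can admit a torus action that does not extend to $\PP\KK^\E$ when $G$ has no fat nexus.
Our criteria for \eqref{eq:dpsw} are only sufficient, and we have no characterization of the graphs with $\chi(Y_G)=0$.
Finally, Corollary~\ref{cor:config} applies to Symanzik polynomials of non-planar graphs, but its criterion is algebraic.
It would be interesting to know whether, for simple connected regular matroids, it is equivalent to the existence of the two flats in Remark~\ref{rmk:matroid}.

\end{document}
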